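\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Eff}{\operatorname{Eff}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\Spin}{\overline{S}}

\title{Moduli spaces of spin curves of genus three and their effective cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the cones of effective divisors on the moduli spaces of even and of odd stable spin curves of genus 3. Neither space is log Fano, but both cones are rational polyhedral, with 6 extremal rays and 9 facets.
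\end{abstract}

The effective cone of a moduli space governs its rational contractions and the existence of modular forms with prescribed vanishing. For moduli spaces of curves, complete descriptions of this cone are rare. Hassett--Tschinkel \cite{HT} found the cone of $\Mb_{0,6}$, Keel--McKernan \cite{KM} and Rulla \cite{Ru06} those of certain symmetric quotients of $\Mb_{0,n}$, and Rulla \cite{Ru01} those of $\Mb_3$ and $\Mb_{2,1}$. Finiteness fails soon afterwards: the pseudoeffective cone is not rational polyhedral for $\Mb_{g,n}$ with $g,n\ge2$ by Mullane \cite{Mu}, nor for $\Mb_{0,7}$ by Braun \cite{Br}.

This paper concerns Cornalba's spaces $\Spin_g^+$ and $\Spin_g^-$, which compactify the moduli of curves with an even or odd theta characteristic \cite{Co}. In genus 2 they are finite quotients of $\Mb_{0,6}$, so their effective cones can be read off from \cite{HT}. In higher genus, Farkas and Farkas--Verra \cite{Fa10,FV14} computed the classes of natural effective divisors and used them to study the Kodaira dimension, and in \cite{FV09} the theta-null divisor is shown to be extremal in low genus; see \cite{Fa12} for a survey. To our knowledge, the whole cone has not been determined for either parity in any genus $g\ge3$.

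We solve this problem in genus 3. Theorem \ref{theorem-even} says that $\Eff(\Spin_3^+)$ is spanned by the 4 boundary divisors and the 2 components of the hyperelliptic locus. Theorem \ref{theorem-odd} says that $\Eff(\Spin_3^-)$ is spanned by the 4 boundary divisors, the hyperelliptic divisor, and the divisor of quartics whose marked bitangent is a hyperflex. In each case we also list the facets. Rulla's description of $\Eff(\Mb_3)$ follows from the first theorem by pushing forward.

The proof bounds the class of a prime divisor by restricting it to known divisors. This scheme is used in \cite{HT,Ru01}, and is formalised for blowups as the cone method in \cite{GPP}. The point here is that two restrictions are enough: one to a hyperelliptic divisor, and one to the boundary divisor whose genus 2 component is odd. Both produce invariants of points on a line which are symmetric in all but two of the points, and for these invariants sharp multiplicity bounds are available. We set this up in Section \ref{section-method} and treat the two parities in Sections \ref{section-even}--\ref{section-odd}.

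In Section \ref{section-further} we note that the two spaces are not log Fano, so that polyhedrality is not an instance of the general result \cite[Corollary 1.3.2]{BCHM}. We also show that boundary and hyperelliptic divisors do not suffice for Prym curves of genus 3. We do not determine that cone, nor decide whether the Cox rings of $\Spin_3^\pm$ are finitely generated; see Questions \ref{question1}--\ref{question2}.

\section{Preliminaries}\label{section-prelim}

The ground field is $\CC$, and divisors have rational coefficients. We write $N^1(X)$ for the real vector space of numerical classes of divisors on $X$, and $\Eff(X)$ for the cone spanned by effective classes.

Even and odd theta characteristics form \'etale covers, of degrees 36 and 28, of the stack of smooth curves of genus 3. Let $X^+$ and $X^-$ be the normalisations of the stack of stable curves in these covers, and let $\pi$ denote either covering map. The coarse spaces of $X^\pm$ are the $\QQ$-factorial projective varieties $\Spin_3^\pm$. We compute on the stacks, which does not change the cones. When the parity plays no role we write $X$.

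\subsection*{Boundary divisors}

We recall the description of the boundary from \cite{Co}. A theta characteristic $\theta$ on a smooth curve defines a quadratic form
\[
Q(\eta)=h^0(\theta\otimes\eta)+h^0(\theta) \pmod 2
\]
on the 2-torsion of the Jacobian. The Dehn twist in a nonseparating cycle of class $\eta$ fixes $\theta$ if and only if $Q(\eta)=1$. A separating cycle splits $Q$ into forms of genus 1 and 2, and the genus 1 part is odd if and only if $Q=1$ on all 3 of its nonzero elements. The boundary of $X$ has 4 components:
\begin{itemize}
\item $A_0$: a nonseparating node whose vanishing cycle has $Q=1$;
\item $B_0$: a nonseparating node whose vanishing cycle has $Q=0$;
\item $A_1$: an elliptic tail attached to an even spin curve of genus 2;
\item $B_1$: an elliptic tail attached to an odd spin curve of genus 2.
\end{itemize}
If $t$ is a smoothing parameter for the node, then $t^{1/2}$ is a local equation for $B_0$, and $t$ is a local equation in the other cases. The corresponding classes therefore satisfy $\pi^*\delta_0=\alpha_0+2\beta_0$ and $\pi^*\delta_1=\alpha_1+\beta_1$.

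\subsection*{Divisor classes}

Let $\lambda$ be the determinant of the Hodge bundle, and let $H\subset X$ be the preimage of the closure of the hyperelliptic locus. On $X^-$ the divisor $H$ is irreducible, because every odd theta characteristic on a hyperelliptic curve of genus 3 is a sum of 2 distinct Weierstrass points. On $X^+$ we have $H=\Theta+H'$. Here $\Theta$ is the theta-null divisor, where $\theta$ is the $g^1_2$, and $H'$ corresponds to the 35 partitions of the Weierstrass points into two sets of 4. Finally, let $Z\subset X^-$ be the closure of the locus where $\theta=\mathcal O(2P)$ for some point $P$.

The following formulas are the genus 3 cases of results of Harris--Mumford \cite{HM}, Farkas \cite{Fa10} and Farkas--Verra \cite{FV14} respectively.

\begin{proposition}\label{proposition-classes}
We have the $\QQ$-linear equivalences
\begin{align*}
H&\sim 9\lambda-\alpha_0-2\beta_0-3\alpha_1-3\beta_1,\\
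\Theta&\sim \tfrac14\lambda-\tfrac1{16}\alpha_0-\tfrac12\beta_1,\\
Z&\sim 11\lambda-\tfrac54\alpha_0-2\beta_0-4\alpha_1-2\beta_1.
\end{align*}
In particular $16H'\sim140\lambda-15\alpha_0-32\beta_0-48\alpha_1-40\beta_1$.
\end{proposition}

We need to know that there are no further classes. This is presumably well known, and we include the short argument.

\begin{lemma}\label{lemma-picard}
Every divisor on $X$ is $\QQ$-linearly equivalent to one of the form
\begin{equation}\label{general-divisor}
a\lambda-a_0\alpha_0-b_0\beta_0-a_1\alpha_1-b_1\beta_1,
\end{equation}
and the 5 classes appearing here are a basis of $N^1(X)$. For a prime divisor not contained in the boundary we have $a>0$ and $a_0,b_0,a_1,b_1\ge0$.
\end{lemma}

\begin{proof}
Let $U$ be the complement in the coarse space of the boundary, of $H$, and in the odd case of $Z$. By Proposition \ref{proposition-classes}, the first claim follows if every prime divisor $D\subset U$ has a principal multiple.

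In the even case, let $V$ be the space of symmetric $4\times4$ matrices of linear forms in 3 variables, and let $V^\circ$ be the open set where the determinant is a smooth quartic. By \cite[Proposition 4.2]{Be} there is a surjection $V^\circ\to U$ whose fibres are the orbits of $\CC^*\times\SL_3\times\SL_4$. Stabilisers are finite, so the preimage of $D$ is a hypersurface. Its equation $P$ is homogeneous and invariant under $\SL_3\times\SL_4$. Dividing a power of $P$ by a power of the discriminant of the quartic, we get an invariant of degree 0. It descends to a function on $U$ whose divisor is a positive multiple of $D$.

In the odd case, let $V^\circ$ be the set of smooth quartics $\kappa x^2y^2+z\,c(x,y,z)$, where $\kappa\ne0$ and $c$ is a cubic form. The fibres of $V^\circ\to U$ are the orbits of the subgroup of $\operatorname{GL}_3$ preserving the pair of points $\{xy=z=0\}$, again with finite stabilisers. The character group of this subgroup has rank 2. The semi-invariants $\kappa$ and the discriminant are units on $V^\circ$ with independent characters, so we conclude as before.

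For the other claims, let $\Sigma$ be the normalisation of the Satake compactification of $M_3$ in the function field of $X$. The birational morphism $\Spin_3^\pm\to\Sigma$ is an isomorphism on the locus of smooth curves and contracts all 4 boundary divisors, and $\lambda$ is the pullback of an ample class. Together with the negativity lemma, this gives numerical independence. If $D$ is a prime divisor of class \eqref{general-divisor} outside the boundary, its image is a nonzero effective divisor of class $a\lambda$, so $a>0$. The pullback of this image is effective and has boundary coefficients $a_0,b_0,a_1,b_1$.
\end{proof}

\subsection*{Multiplicities of symmetric invariants}

The aim of this subsection is Proposition \ref{proposition-invariants}. It is a polynomial form of Rulla's theorem \cite{Ru06} that boundary divisors span the effective cone of the quotient of $\Mb_{0,k+2}$ by the permutations of $k$ of the points. We give a direct proof of the form that we use.

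\begin{lemma}\label{lemma-symmetric}
Let $f\ne0$ be a symmetric homogeneous polynomial of degree $N$ in $k\ge2$ variables, with multiplicity $\mu$ at $(1,\dots,1)$. Let $\ell_j$ be its multiplicity along $x_1=\dots=x_j=0$, and $\mu_j$ its multiplicity along $x_1=\dots=x_j$. Then
\begin{enumerate}
\item[(a)] $k(k-1)\ell_j\le j(k-1)N-j(k-j)\mu$ for $0\le j\le k$;
\item[(b)] $k(k-1)\mu_j\le j(j-1)\mu$ for $1\le j\le k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\nu=\mu_{k-1}$, and substitute $x_i=\xi(1+\epsilon c_i)$ for $i<k$, with general constants $c_i$. The coefficient of $\epsilon^\nu$ is a nonzero form of degree $N$ in $\xi$ and $x_k$. It is divisible by $x_k^{\ell_1}$, by $\xi^{\ell_{k-1}}$ and by $(\xi-x_k)^{\mu-\nu}$. Hence
\begin{equation}\label{formula-cluster}
\ell_1+\ell_{k-1}-\nu\le N-\mu.
\end{equation}

We prove (a) by induction on $k$. The cases $j=0$ and $j=k$ are trivial. For $k=2$ we have $\nu=0$, and the remaining case is \eqref{formula-cluster}. So let $k\ge3$ and $0<j<k$, and expand $f$ in powers of $x_k$. Every coefficient is symmetric in the other variables and has multiplicity at least $\nu$ at $(1,\dots,1)$. The lowest nonzero coefficient has degree $N-\ell_1$ and multiplicity at least $\ell_j-\ell_1$ along $x_1=\dots=x_{j-1}=0$. The highest has degree $\ell_{k-1}$ and multiplicity at least $\ell_j$ along $x_1=\dots=x_j=0$. The induction hypothesis gives
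\begin{align*}
(k-1)(k-2)(\ell_j-\ell_1)&\le (j-1)(k-2)(N-\ell_1)-(j-1)(k-j)\nu,\\
(k-1)(k-2)\ell_j&\le j(k-2)\ell_{k-1}-j(k-1-j)\nu.
\end{align*}
Multiply these by $j$ and $k-j$ respectively, add them, and divide by $k-2$. The result is
\[
k(k-1)\ell_j\le j(j-1)N+j(k-j)(\ell_1+\ell_{k-1}-\nu),
\]
and \eqref{formula-cluster} now gives (a).

For (b), let $g(y)$ be the lowest homogeneous part of $f(1+y_1,\dots,1+y_k)$. It is symmetric of degree $\mu$. Euler's identity for $f$ gives $\sum_i\partial g/\partial y_i=0$, so $g$ is translation invariant and has multiplicity $\mu$ at $(1,\dots,1)$. It has multiplicity at least $\mu_j$ along $y_1=\dots=y_j$, hence also along $y_1=\dots=y_j=0$. Applying (a) to $g$ proves (b).
\end{proof}

By an \emph{invariant} of a finite set of points of $\PP^1$ we mean a nonzero multihomogeneous $\SL_2$-invariant polynomial $\Phi$ in the corresponding vectors of $\CC^2$. For a subset $I$ of the points, $\mu(I)$ denotes the multiplicity of $\Phi$ along the locus where the points of $I$ coincide.

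\begin{proposition}\label{proposition-invariants}
Let $\Phi$ be an invariant of points $x_1,\dots,x_k,v,w$, with $k\ge2$. Suppose that it is symmetric in the $x_i$, of degree $d$ in each of them, and of degrees $d_v,d_w$ in $v,w$. Then there are numbers $p,q,r,s\ge0$ satisfying
\[
(k-1)p+q+r=d,\qquad kq+s=d_v,\qquad kr+s=d_w
\]
with the following property. Give the pairs $x_ix_j$, $vx_i$, $wx_i$, $vw$ the weights $p,q,r,s$ respectively. Then for every $I$, the multiplicity $\mu(I)$ is at most the total weight $e(I)$ of the pairs contained in $I$.
\end{proposition}

\begin{proof}
Put $s=\mu(v,w)$ and define $p,q,r$ by the 3 equations. Let $d_I$ be the sum of the degrees of $\Phi$ in the points of $I$. Scaling the points of $I$ towards $0$ is equivalent, under the diagonal torus, to scaling the others towards $\infty$. Invariance therefore gives the first equality in
\begin{equation}\label{formula-complement}
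\mu(I)-\mu(I^c)=\tfrac12(d_I-d_{I^c})=e(I)-e(I^c),
\end{equation}
and the second follows from the 3 equations. So we may assume that $w\notin I$.

Setting $v=0$ and $w=\infty$ turns $\Phi$ into a symmetric homogeneous polynomial of degree $N=(kd+d_v-d_w)/2$. In the notation of Lemma \ref{lemma-symmetric}, we have $\mu(x_1,\dots,x_j)=\mu_j$ and $\mu(v,x_1,\dots,x_j)=\ell_j$. Formula \eqref{formula-complement} for the subset $\{v,w\}$ gives $\mu=\binom k2p$, and then $N-\mu=kq$. The two parts of the lemma now read
\[
\ell_j\le jq+\tbinom j2p,\qquad \mu_j\le\tbinom j2p,
\]
which are the required bounds. Applying them to pairs shows that all the weights are nonnegative.
\end{proof}

\section{The restriction method}\label{section-method}

Let $D$ be a prime divisor on $X$ of class \eqref{general-divisor}, not contained in the boundary. We attach to it the vector
\[
\sigma(D)=\frac1a(a_0,b_0,a_1,b_1),
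\]
and we compare such vectors componentwise. For each parity we proceed as follows.
\begin{enumerate}[leftmargin=.65in]
\item[\textbf{Step 1}] Restrict to $B_1$. This bounds $a_0,b_0,a_1$ in terms of $a$ and $b_1$.
\item[\textbf{Step 2}] Restrict to $\Theta$ in the even case and to $H$ in the odd case. This gives further bounds, unless $D$ is that divisor.
\item[\textbf{Step 3}] Deduce that $\sigma(D)$ is at most a convex combination of the vectors of known divisors. Then $D$ is equivalent to a nonnegative combination of those divisors and the boundary divisors.
\end{enumerate}

All our inequalities are homogeneous, so we may replace $D$ by a multiple. We can then assume that the coefficients in \eqref{general-divisor} are even integers, and that there is a section $F$ of $\lambda^{a}$ with divisor $D+a_0A_0+b_0B_0+a_1A_1+b_1B_1$. We convert restrictions of $F$ into invariants, in the manner of Igusa \cite{Ig} for scalar modular forms and Cl\'ery--Faber--van der Geer \cite{CFG} for vector-valued ones. On a curve $y^2=f(z)$, put $\omega_j=z^j\,dz/y$.

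\medskip
\noindent\textbf{The hyperelliptic family.} Take the curves of genus 3 with branch points $x_1,\dots,x_6,v,w$. Let $\theta$ be the $g^1_2$ in the even case, and the sum of the Weierstrass points over $v$ and $w$ in the odd case. This family dominates $\Theta$, respectively $H$. If $D$ is not supported on that divisor, then on this family
\[
F=\Phi\cdot(\omega_0\wedge\omega_1\wedge\omega_2)^{a}\quad\text{with }\Phi\ne0.
\]

\noindent\textbf{The boundary family.} Take the curves $C$ of genus 2 with branch points $x_1,\dots,x_5,v$, with the odd theta characteristic given by $v$, and with a point $P$ over $w\in\PP^1$. At $P$ attach a fixed general elliptic spin curve of the appropriate parity. The leading term of $F$ along $B_1$ is a nonzero section of $\lambda^a$ twisted by the $b_1$-th power of the conormal bundle. On our family the conormal bundle has fibre $T_P^*C$, so the leading term is
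\[
\Phi\cdot(\omega_0\wedge\omega_1)^a\otimes(\omega_0|_P)^{b_1}\quad\text{with }\Phi\ne0.
\]
Since $b_1$ is even, the hyperelliptic involution shows that $\Phi$ does not depend on the choice of $P$ over $w$.

\begin{lemma}\label{lemma-collisions}
For both families, $\Phi$ is an invariant which is symmetric in the $x_i$. For the hyperelliptic family it has degree $3a/2$ in each point. For the boundary family it has degree $a+b_1/2$ in each branch point and degree $b_1$ in $w$. For a set $I$ of branch points, we have the following bounds.
\begin{enumerate}
\item[(a)] Let $|I|=2$. Then $\mu(I)\ge2a_0$ if the transposition of $I$ fixes $\theta$, and $\mu(I)\ge b_0$ otherwise.
\item[(b)] Let $|I|=3$. The collision of $I$ produces an elliptic tail, which is odd if and only if all permutations of $I$ fix $\theta$. We have $2\mu(I)\ge a+a_1$ if the new node is of type $A_1$, and $2\mu(I)\ge a+b_1$ if it is of type $B_1$.
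\end{enumerate}
\end{lemma}

\begin{proof}
Write $f$ as a product of linear forms. The wedge product of the $\omega_j$ is $\SL_2$-invariant, and multiplying $f$ by $c$ multiplies each $\omega_j$ by $c^{-1/2}$. In genus 2, the homogeneous version of $\omega_0|_P$ has degree $-1$ in $w$. This gives the invariance and the degrees, and the symmetry is clear. The function $\Phi$ is regular wherever the branch points are distinct. This includes the case where $w$ is a branch point, since $\omega_0$ generates the cotangent space there.

Suppose that 2 branch points $x,x'$ collide. The curve acquires a nonseparating node with smoothing parameter $(x-x')^2$, up to a unit, and the $\omega_j$ remain a basis of the sections of the dualising sheaf. The Dehn twist acts on theta characteristics as the transposition of $x$ and $x'$. The local equations for $A_0$ and $B_0$ now give (a). As $a_0,b_0\ge0$, it also follows that $\Phi$ is a polynomial.

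For (b), place the points of $I$ at $t^2c_1,t^2c_2,t^2c_3$ with general $c_i$, and keep the other points general. Then $\Phi$ has order $2\mu(I)$ in $t$. The substitution $z=t^2z'$, $y=t^3y'$ exhibits the elliptic tail of the stable limit, and $t$ is a smoothing parameter for its node. A basis of the Hodge bundle at $t=0$ is obtained by replacing $\omega_0$ with $t\omega_0$ and keeping the other $\omega_j$. So the section that we are restricting has order $2\mu(I)-a$, and this is at least the order of $F$ along the boundary divisor of the new node. Finally, the nonzero 2-torsion points of the tail are the classes of the 3 pairs in $I$. The form $Q$ equals 1 on all of them exactly when all 3 transpositions fix $\theta$.
\end{proof}

We can carry out \textbf{Step 1} for both parities together.

\begin{corollary}\label{corollary-boundary}
Every prime divisor on $X$ outside the boundary satisfies
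\[
40a_0\le4a+3b_1,\qquad 10b_0\le2a+b_1,
\]
as well as $10a_1\le2a+5b_1$ on $X^+$, and $10a_1\le2a+9b_1$ on $X^-$.
\end{corollary}

\begin{proof}
Apply Proposition \ref{proposition-invariants} to the boundary family, with $k=5$, $d=d_v=a+b_1/2$ and $d_w=b_1$. Solving its equations gives
\[
p=\frac a5+\frac{b_1}{20}+\frac s{10},\qquad q=\frac a5+\frac{b_1}{10}-\frac s5,\qquad 0\le s\le b_1.
\]
A permutation of the branch points fixes $\theta$ exactly when it fixes $v$. So Lemma \ref{lemma-collisions}(a) gives $2a_0\le p$ and $b_0\le q$, which imply the first two inequalities.

On $X^+$, the divisor $A_1$ has an even tail, so it is reached by $I=\{v,x_1,x_2\}$. Hence
\[
a+a_1\le2(p+2q)\le\tfrac65a+\tfrac12b_1.
\]
On $X^-$, the divisor $A_1$ has an odd tail, so it is reached by $I=\{x_1,x_2,x_3\}$. Hence
\[
a+a_1\le6p\le\tfrac65a+\tfrac9{10}b_1.\qedhere
\]
\end{proof}

\noindent\textbf{Reading the tables.} Each cone will be displayed by two tables. A row on the left lists the coefficients of a generator in the basis $\lambda,\alpha_0,\beta_0,\alpha_1,\beta_1$. A row $(c\ c_1\ c_2\ c_3\ c_4)$ on the right stands for the inequality
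\[
ca\ge c_1a_0+c_2b_0+c_3a_1+c_4b_1
\]
on classes written as in \eqref{general-divisor}.

In both cases there are 6 generators spanning a space of dimension 5, and their unique relation equates a positive combination of 3 of them with a positive combination of the other 3. In this situation every generator is extremal, and the 9 facets are obtained by omitting one generator from each side of the relation. The right-hand table can therefore be checked by evaluating its rows on the generators.

\section{Even spin curves}\label{section-even}

Here \textbf{Step 2} takes the form of a base locus lemma for the theta-null divisor.

\begin{lemma}\label{lemma-theta}
Let $D\ne\Theta$ be a prime divisor on $X^+$ outside the boundary. Then $28a_0\le3a$ and $7b_1\le2a$.
\end{lemma}

\begin{proof}
Apply Proposition \ref{proposition-invariants} to the hyperelliptic family, with $k=6$. We get $q=r$ and $5p+2q=3a/2$. Every permutation of the branch points fixes the $g^1_2$, so all pairs lead to $A_0$ and all triples lead to $B_1$. Lemma \ref{lemma-collisions} gives
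\[
2a_0\le\min\{p,q\},\qquad a+b_1\le2\min\{3p,\,p+2q\}.
\]
It follows that $14a_0\le5p+2q=3a/2$ and $7(a+b_1)\le8\cdot3p+6(p+2q)=9a$.
\end{proof}

\begin{theorem}\label{theorem-even}
The extremal rays of $\Eff(\Spin_3^+)$ are spanned by $A_0,B_0,A_1,B_1,\Theta$ and $H'$. The cone has the following generators and facets.
\[
\begin{array}[t]{rrrrr}
\lambda&\alpha_0&\beta_0&\alpha_1&\beta_1\\
\hline\hline
0&1&0&0&0\\
0&0&1&0&0\\
0&0&0&1&0\\
0&0&0&0&1\\
4&-1&0&0&-8\\
140&-15&-32&-48&-40
\end{array}
\qquad\qquad
\begin{array}[t]{rrrrr}
a&a_0&b_0&a_1&b_1\\
\hline\hline
1&0&0&0&0\\
1&4&0&0&0\\
8&0&35&0&0\\
12&0&0&35&0\\
2&0&0&0&1\\
2&8&5&0&0\\
3&12&0&5&0\\
4&0&15&0&2\\
2&0&0&5&1
\end{array}
\]
\end{theorem}

\begin{proof}
By Proposition \ref{proposition-classes}, the last two generators are $16\Theta$ and $16H'$, so all 6 are effective. Let $D\neq\Theta$ be a prime divisor outside the boundary. Lemma \ref{lemma-theta} gives $a_0\le3a/28$ and $b_1\le2a/7$. Substituting the second bound in Corollary \ref{corollary-boundary} gives $b_0\le8a/35$ and $a_1\le12a/35$. Thus
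\[
\sigma(D)\le\left(\tfrac3{28},\tfrac8{35},\tfrac{12}{35},\tfrac27\right)=\sigma(H'),
\]
and $D-\frac{4a}{35}H'$ is equivalent to a nonnegative combination of boundary divisors. So the 6 classes span the cone. The extremal rays and facets are read off from the relation
\[
140\Theta+5\alpha_0+60\beta_1\sim4H'+8\beta_0+12\alpha_1.\qedhere
\]
\end{proof}

\begin{remark}
The pushforward $\pi_*$ maps $\Eff(\Spin_3^+)$ onto $\Eff(\Mb_3)$, and takes both $\Theta$ and $H'$ to multiples of the hyperelliptic divisor. This recovers the theorem of \cite{Ru01} that the hyperelliptic divisor and the 2 boundary divisors span $\Eff(\Mb_3)$.
\end{remark}

\section{Odd spin curves}\label{section-odd}

In the odd case the two points $v,w$ are distinguished from the other branch points. As a result, \textbf{Step 2} produces bounds which depend on a parameter. For $u\ge0$ put
\[
L(u)=\left(\frac1{10}+\frac u{30},\ \ \frac14-\frac u6,\ \ \frac15+\frac{2u}5,\ \ \frac25-\frac{8u}{15}\right).
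\]

\begin{lemma}\label{lemma-hyperelliptic}
Let $D\ne H$ be a prime divisor on $X^-$ outside the boundary. Then there is a number $u\ge0$ such that $\sigma(D)\le L(u)$ and $b_1/a\le4u/3$.
\end{lemma}

\begin{proof}
Apply Proposition \ref{proposition-invariants} to the hyperelliptic family, with $k=6$ and all degrees equal to $3a/2$. Its equations give
\[
p=\frac a5+\frac s{15},\qquad q=r=\frac a4-\frac s6.
\]
A permutation of the branch points fixes $\theta$ exactly when it preserves $\{v,w\}$. So the pairs $\{x_1,x_2\}$ and $\{v,x_1\}$ lead to $A_0$ and $B_0$ respectively. The triple $\{x_1,x_2,x_3\}$ has an odd tail and leads to $A_1$, while $\{v,x_1,x_2\}$ and $\{v,w,x_1\}$ have even tails and lead to $B_1$. For these 5 sets, Lemma \ref{lemma-collisions} gives
\begin{gather*}
2a_0\le p,\qquad b_0\le q,\qquad a+a_1\le6p,\\
a+b_1\le2(p+2q),\qquad a+b_1\le2(s+2q).
\end{gather*}
These are the stated inequalities, with $u=s/a$.
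\end{proof}

\begin{theorem}\label{theorem-odd}
The extremal rays of $\Eff(\Spin_3^-)$ are spanned by $A_0,B_0,A_1,B_1,H$ and $Z$. The cone has the following generators and facets.
\[
\begin{array}[t]{rrrrr}
\lambda&\alpha_0&\beta_0&\alpha_1&\beta_1\\
\hline\hline
0&1&0&0&0\\
0&0&1&0&0\\
0&0&0&1&0\\
0&0&0&0&1\\
9&-1&-2&-3&-3\\
44&-5&-8&-16&-8
\end{array}
\qquad\qquad
\begin{array}[t]{rrrrr}
a&a_0&b_0&a_1&b_1\\
\hline\hline
1&0&0&0&0\\
5&44&0&0&0\\
2&0&9&0&0\\
4&0&0&11&0\\
1&0&0&0&3\\
2&16&1&0&0\\
7&60&0&0&1\\
2&0&3&4&0\\
2&0&0&5&1
\end{array}
\]
\end{theorem}

\begin{proof}
The last two generators are $H$ and $4Z$, and we have
\[
\sigma(H)=\left(\tfrac19,\tfrac29,\tfrac13,\tfrac13\right),\qquad
\sigma(Z)=\left(\tfrac5{44},\tfrac2{11},\tfrac4{11},\tfrac2{11}\right).
\]
Direct substitution shows that
\begin{equation}\label{formula-endpoints}
L\left(\tfrac16\right)=\left(\tfrac{19}{180},\tfrac29,\tfrac4{15},\tfrac{14}{45}\right)\le\sigma(H),\qquad L\left(\tfrac9{22}\right)=\sigma(Z).
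\end{equation}
Let $D\ne H$ be a prime divisor outside the boundary. Rescale its class so that $a=1$, and take $u$ as in Lemma \ref{lemma-hyperelliptic}. There are 3 cases.
\begin{itemize}
\item Suppose that $u\le\frac16$. Lemma \ref{lemma-hyperelliptic} gives $a_0\le\frac{19}{180}$, $a_1\le\frac4{15}$ and $b_1\le\frac29$. By Corollary \ref{corollary-boundary} we then have $b_0\le\frac15+\frac1{45}=\frac29$. Hence $\sigma(D)\le\sigma(H)$.
\item Suppose that $\frac16\le u\le\frac9{22}$. Since $L$ is affine, \eqref{formula-endpoints} shows that $\sigma(D)$ is at most a convex combination of $\sigma(H)$ and $\sigma(Z)$.
\item Suppose that $u\ge\frac9{22}$. Lemma \ref{lemma-hyperelliptic} gives $b_0\le\frac2{11}$ and $b_1\le\frac2{11}$. By Corollary \ref{corollary-boundary} we then have $a_0\le\frac1{10}+\frac3{220}=\frac5{44}$ and $a_1\le\frac15+\frac9{55}=\frac4{11}$. Hence $\sigma(D)\le\sigma(Z)$.
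\end{itemize}
In every case the class of $D$ lies in the cone spanned by $H$, $Z$ and the boundary divisors. The extremal rays and facets are read off from the relation
\[
36Z+\alpha_0+12\alpha_1\sim44H+16\beta_0+60\beta_1.\qedhere
\]
\end{proof}

Both cones are closed, and by Lemma \ref{lemma-picard} numerical and $\QQ$-linear equivalence coincide. This has the following consequence.

\begin{corollary}
Every pseudoeffective divisor on $\Spin_3^+$ or $\Spin_3^-$ has a positive multiple with a nonzero section.
\end{corollary}

\section{Canonical classes and Prym curves}\label{section-further}

A log Fano variety is a Mori dream space \cite[Corollary 1.3.2]{BCHM}, so its effective cone is rational polyhedral. That result does not apply to our spaces.

\begin{proposition}
The anticanonical classes of $\Spin_3^+$ and $\Spin_3^-$ are not pseudoeffective. In particular, neither variety is log Fano.
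\end{proposition}

\begin{proof}
Over the locus of smooth curves, the stack $X$ has canonical class $13\lambda$ by \cite{HM}. In codimension 1, its map to the coarse space is ramified there exactly along $H$, with index 2. So the anticanonical class of the coarse space has $a=-13+9<0$, and Lemma \ref{lemma-picard} applies.
\end{proof}

\subsection*{Prym curves}

Let $\overline R_3$ be the normalisation of $\Mb_3$ in the moduli space of curves with a nonzero 2-torsion point $\eta$ of the Jacobian. As on $\Spin_3^+$, the hyperelliptic locus has 2 components. Nevertheless the analogue of Theorem \ref{theorem-even} is false.

\begin{proposition}
The boundary divisors and the components of the hyperelliptic locus do not span $\Eff(\overline R_3)$.
\end{proposition}

\begin{proof}
Let $\Delta$ be the boundary divisor where $\eta$ is the class of the vanishing cycle. For a suitable period matrix $\tau$, a local equation of $\Delta$ is $t=\exp(2\pi i\tau_{11})$, and $\eta$ has characteristic $(0,0,0;\frac12,0,0)$. As in Lemma \ref{lemma-picard}, the class $\lambda$ and the boundary classes are numerically independent. Write a class in their span as $a\lambda-c\Delta-\cdots$.

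Away from the boundary, each hyperelliptic component is the zero locus of a product of even theta constants. Each factor has weight $\frac12$ and order $0$ or $\frac18$ in $t$. So these components, and also the boundary divisors, satisfy $4c\le a$.

Now consider the 32 theta constants with characteristics
\[
(\epsilon_1,\epsilon_2,\epsilon_3;\tfrac14,\delta_2,\delta_3),\qquad \epsilon_i,\delta_i\in\{0,\tfrac12\}.
\]
None of them vanishes identically. Their characteristics represent, up to sign, all solutions of $2m\equiv\eta$ modulo $\ZZ^6$, and this set is preserved by the stabiliser of $\eta$ in $\operatorname{Sp}_6(\ZZ)$. Hence a power of their product is a modular form for this stabiliser. Its zeros away from the boundary define an effective class, which we normalise to have $a=16$.

The 16 factors with $\epsilon_1=\frac12$ have order at least $\frac18$ in $t$. If $\epsilon_1=0$, the constant term in $t$ is the genus 2 theta constant with characteristic $(\epsilon_2,\epsilon_3;\delta_2,\delta_3)$. This vanishes for the 6 odd characteristics, and those 6 factors have order at least $\frac12$. Therefore $c\ge2+3=5$, and $4c>a$.
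\end{proof}

Our arguments leave the following two problems open.

\begin{question}\label{question1}
Is $\Eff(\overline R_3)$ rational polyhedral, and what are its extremal rays?
\end{question}

\begin{question}\label{question2}
Are $\Spin_3^+$ and $\Spin_3^-$ Mori dream spaces?
\end{question}

\end{document}
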